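\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Opt}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MkSC}{\textsf{MaxSetCoverage}}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\poly}{poly}

\title{Tight Pass--Space Trade-offs for the Maximum Coverage Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the streaming maximum coverage problem, $m$ subsets of $\{1,\ldots,n\}$ arrive one at a time and we must select $k$ of them with the largest possible union. McGregor and Vu showed that a $1-1/e-\epsilon$ approximation can be found in one pass and $\tO(\epsilon^{-2}m)$ space, or in $O(\epsilon^{-1})$ passes and $\tO(\epsilon^{-2}k)$ space. For every fixed $\delta\in(0,1)$ and every small fixed $\epsilon$, we determine up to an absolute constant factor how many passes are needed with $\tO(k(m/k)^{\delta})$ space.
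\begin{itemize}
\item We give a polynomial-time algorithm that uses $O(1/\sqrt{\delta\epsilon})$ passes and $\tO(\epsilon^{-2}k(m/k)^{\delta})$ space.
\item For $\delta<1/2$, we prove that $\Omega(\min\{1/\epsilon,1/\sqrt{\delta\epsilon}\})$ passes are necessary, even with unlimited time.
\item For $\delta\geq 1/2$, the answer is exactly two passes. In particular, $\tO(\epsilon^{-4}\sqrt{mk})$ space suffices with two passes.
\item This drop at $\delta=1/2$ requires super-polynomial time. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, our lower bound on the number of passes holds for polynomial-time algorithms at every $\delta<1$.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of the \emph{maximum set coverage problem}, or \MkSC, consists of $m$ subsets of $[n]=\{1,\ldots,n\}$ and an integer $k\leq m$. The task is to choose $k$ of the sets so that their union is as large as possible. We write $\opt$ for the size of the best union. The greedy algorithm achieves the ratio
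\[
\alpha_k:=1-(1-1/k)^k>1-1/e,
\]
and beating $1-1/e$ by a constant is NP-hard \cite{Feige}.

\paragraph{Streaming Algorithms.}
We work in the \emph{streaming-set model} of Saha and Getoor \cite{SG}. The sets arrive in adversarial order, each as an ID in $[m]$ followed by a list of elements. The algorithm knows $m$, $n$ and $k$, makes some number of passes, and then outputs at most $k$ IDs. Space is measured in bits, and $\tO(\cdot)$ hides factors polylogarithmic in $m$ and $n$. The question we address is how many passes are needed, for a given amount of space, to come within $\epsilon$ of the offline ratio $1-1/e$.

\subsection{Related Work}

\paragraph{Algorithms.}
McGregor and Vu \cite{MV} gave two polynomial-time $1-1/e-\epsilon$ approximations. One uses a single pass and $\tO(\epsilon^{-2}m)$ space; Bateni et al.~\cite{BEM} independently obtained a similar result. The other uses $O(\epsilon^{-1})$ passes and $\tO(\epsilon^{-2}k)$ space. Norouzi-Fard et al.~\cite{NTM} reached the ratio $1-(p/(p+1))^p-\epsilon$ in $p$ passes, which again leaves a gap of order $1/p$. Later papers improved the running time and treated dynamic and random-order streams \cite{JWC,CMW}. In the related MapReduce model, two rounds with roughly $\sqrt{mk}$ sets per machine give a ratio close to $1/2$ \cite{BENW,LV}, and the randomized core-sets of Mirrokni and Zadimoghaddam \cite{MZ} preserve a $0.585$ fraction of the optimum.

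\paragraph{Lower Bounds.}
Beating $\alpha_k$ in a constant number of passes takes $\Omega(m/k^2)$ space \cite{MV}. Beating $1/2$ in one pass takes $\Omega(m/k^3)$ space, as shown by Feldman et al.~\cite{FNSZ}. The closest result to our lower bound is due to Hajiaghayi, Mittal and Monemizadeh \cite{HMM}. They show that a $p$-pass algorithm for monotone submodular maximization with $k^2/2^{64p}$ bits of memory and polynomially many value queries has ratio at most $1-1/e-\Omega(1/p)$. Their proof relies on functions that are hard to optimize through an oracle. Ours applies to explicitly given sets, to unlimited computation, and to space polynomial in $m$. Tight trade-offs are also known for distributed maximum coverage \cite{AK} and for streaming set cover \cite{AS}.

\subsection{Our Contributions}

The space bounds $k(m/k)^\delta$ interpolate between those of the two algorithms in \cite{MV}. Our main theorem gives the pass complexity for every $\delta$.

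\begin{theorem}\label{thm:main}
Fix $0<\delta\leq1$ and $0<\epsilon\leq10^{-5}$. Consider algorithms that use $\tO(k(m/k)^\delta)$ space and find a $1-1/e-\epsilon$ approximation of \MkSC{} with probability at least $2/3$. The least number of passes made by such an algorithm is
\[
\begin{cases}
1 & \text{if }\delta=1,\\
2 & \text{if }1/2\leq\delta<1,\\
\Theta\big(\min\{1/\epsilon,\,1/\sqrt{\delta\epsilon}\}\big) & \text{if }0<\delta<1/2.
\end{cases}
\]
If the algorithm must run in polynomial time and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then the third formula holds for all $\delta<1$. The constants in $\Theta(\cdot)$ are absolute, while those in the space bound may depend on $\delta$ and $\epsilon$.
\end{theorem}

Figure~\ref{fig:results} lists the bounds behind the theorem. We point out three consequences.
\begin{itemize}
\item An extra factor of $m^{0.01}$ in space reduces the $O(1/\epsilon)$ passes of \cite{MV} to $O(1/\sqrt\epsilon)$, and this is optimal.
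\item With the original space bound $\tO(\epsilon^{-2}k)$, our algorithm makes $O(\sqrt{\epsilon^{-1}\log m/\log\log m})$ passes. This improves on \cite{MV} when $\epsilon=o(\log\log m/\log m)$. We do not have a matching lower bound for such rapidly vanishing $\epsilon$.
\item For every fixed $p\geq2$ and fixed $0<\epsilon\leq10^{-5}/p^2$, the $p$-pass space complexity is $\tilde\Theta(\sqrt{mk})$, once $k$, $m/k$ and $n/(k\log m)$ exceed a constant depending on $p$. So a second pass saves a polynomial factor, and further passes do not until there are $\Omega(1/\sqrt\epsilon)$ of them.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tabular}{cccccc}
\hline\noalign{\smallskip}
Theorem & Bound & No.\ of passes & Space & Approximation & Time\\
\noalign{\smallskip}\hline\noalign{\smallskip}
\cite{MV} & U & 1 & $\tO(\epsilon^{-2}m)$ & $1-1/e-\epsilon$ & polynomial\\
\cite{MV} & U & $O(1/\epsilon)$ & $\tO(\epsilon^{-2}k)$ & $1-1/e-\epsilon$ & polynomial\\
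\ref{thm:multi} & U & $O(\sqrt{r/\epsilon})$ & $\tO(\epsilon^{-2}k(m/k)^{1/r})$ & $\alpha_k-\epsilon$ & polynomial\\
\ref{thm:two} & U & 2 & $\tO(\epsilon^{-4}\sqrt{mk})$ & $\alpha_k-\epsilon$ & unlimited\\
\ref{thm:lower} & L & 1 & $\Omega(m)$ & $1-1/e-c$ & unlimited\\
\ref{thm:lower} & L & $p\geq r\geq2$ & $\Omega_p(k(m/k)^{1/r})$ & $1-1/e-cr/p^2$ & unlimited\\
\ref{thm:poly} & L & $p$ & $m^{1-o(1)}$ & $1-1/e-c/p^2$ & polynomial\\
\noalign{\smallskip}\hline
\end{tabular}
\caption{Upper (U) and lower (L) bounds for \MkSC. Here $c=10^{-5}$. The last row assumes $\mathrm{NP}\not\subseteq\mathrm{BPP}$.}
\label{fig:results}
\end{figure}

\paragraph{Our techniques.}
Both algorithms solve the problem on a random sample and then look at the few sets that would have changed the outcome, as in the sample-and-prune method of Kumar et al.~\cite{KMVV}. The multi-pass algorithm combines the decreasing thresholds used in \cite{MV} with Clarkson's iterative reweighting \cite{Clarkson}, which has been applied to streams before \cite{AKZ}. Thresholding makes each deviation from the greedy rule small, and reweighting makes the deviations that matter rare. The two savings multiply. The two-pass algorithm splits the optimal solution into the sets that the sample accepts and those it rejects, following \cite{MZ,BENW}. It chooses the acceptance test using a non-oblivious potential in the spirit of Filmus and Ward \cite{FW}.

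The lower bound hides the optimal sets in trees of look-alike candidates, as in \cite{CW,AK}. Later sets identify earlier candidates, as in \cite{FNSZ}. It shares with \cite{HMM} the ideas of adding up delays along a root-to-leaf path and charging a quadratic loss. The main new ingredient is a gadget in which one level of the tree delays the algorithm for many passes. The loss from this gadget resembles that of the chain quadratic used for lower bounds in smooth optimization \cite{Nesterov}. For polynomial-time algorithms we combine the gadget with Feige's instances. Kapralov, Post and Vondr\'ak \cite{KPV} used such a combination of computational and informational hardness for online allocation.

\section{Algorithms for Maximum $k$-Set Coverage}

Throughout this section $0<\epsilon\leq1/10$. We first assume that we are given a number $z$ with $\opt\leq z\leq6\opt$. In particular, the set currently being read fits in $\tO(z)$ space. Section~\ref{sec:remove} removes the assumption and reduces $z$ to $\tO(\epsilon^{-2}k)$.

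\paragraph{Notation.}
We fix an optimal collection $\Opt$ of exactly $k$ sets. The \emph{marginal} of a set is the number of its elements that the current solution does not cover. High probability means probability $1-1/\poly(m)$. We use the following standard fact twice.

\begin{lemma}\label{lem:sample}
Let $\mathcal T$ be a family of at most $m^D$ subsets of $[m]$, and draw $q$ independent samples from a distribution on $[m]$. With probability at least $1-m^{-10}$, every member of $\mathcal T$ that contains no sample has probability mass at most $(D+10)\ln(m)/q$.
\end{lemma}
\begin{proof}
A member with larger mass is missed with probability at most $m^{-D-10}$. Take a union bound.
\end{proof}

\subsection{$(1-1/e-\epsilon)$ approximation in $O(\sqrt{r/\epsilon})$ passes and $\tO(\epsilon^{-2}k(m/k)^{1/r})$ space}

\paragraph{Approach.}
Suppose we lower a threshold in $g$ equal steps and pick every set whose marginal reaches it. Each pick is then within $O(\opt/(gk))$ of the best available set, and the total loss is $O(\opt/g)$. However, the greedy analysis compares a pick only with the sets of $\Opt$. We divide the run into $O(g)$ phases and arrange that an average set of $\Opt$ beats our picks in at most $r$ of them. The loss then falls to $O(r\opt/g^2)$.

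\paragraph{Technical Details.}
Let $r\geq1$ be real and let $g=\lceil\sqrt{r/\epsilon}\,\rceil$. If $k\leq g$, we run the greedy algorithm with one pass per pick. Otherwise, put
\[
\Delta=\frac{z}{gk},\qquad h=\Big\lfloor\frac kg\Big\rfloor\geq\frac{k}{2g},\qquad s=\big\lceil(em/k)^{1/r}\big\rceil,\qquad q=\lceil3gs(h+11)\ln m\rceil .
\]
Every set has a weight, initially 1. The algorithm below halts as soon as it has made $k$ picks. Picks with marginal zero are allowed.

\begin{enumerate}
\item In one pass, pick every set whose marginal on arrival is at least $z/k$. Set $\tau\leftarrow z/k$.
\item Repeat the following \emph{phase}. A phase ends immediately once it has made $h$ picks.
\begin{enumerate}
\item In one pass, sample $q$ sets independently with probability proportional to weight, and store their uncovered elements.
\item While some sampled set has marginal at least $\tau-\Delta$, pick a sampled set of largest marginal.
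\item In one pass, pick every set whose marginal on arrival is at least $\tau-\Delta$.
\item Set $\tau\leftarrow\tau-\Delta$.
\end{enumerate}
After each phase, multiply the weight of each of its violators by $s$.
\end{enumerate}
A set $S$ is a \emph{violator} of a phase if one of the following holds.
\begin{itemize}
\item At some pick in step (b), the marginal of $S$ was strictly larger than that of the set picked.
\item The phase reached step (c), and at the start of that step the marginal of $S$ was at least $\tau-\Delta$.
\end{itemize}

At most $k/h\leq2g$ phases make $h$ picks. At most $g-1$ phases reach step (d), because the condition in step (b) always holds when $\tau=\Delta$. Counting the final phase, there are at most $3g$ phases.

\begin{lemma}\label{lem:violators}
Let $v_j$ be the number of sets in $\Opt$ that are violators of phase $j$. With high probability, the total weight never exceeds $em$, and $\sum_jv_j\leq rk$.
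\end{lemma}
\begin{proof}
Condition on the history before a phase. Its violators are determined by the sequence of picks in step (b), and there are at most $m^{h+1}$ such sequences. No sampled set is a violator. By Lemma~\ref{lem:sample}, with high probability the violators carry at most a $1/(3gs)$ fraction of the weight. The phase therefore multiplies the total weight by at most $1+1/(3g)$. Hence the total is at most $em$, even after the update for the final phase.

At that point the weights of the sets in $\Opt$ have product $s^{\sum_jv_j}$. By the AM--GM inequality, this product is at most $(em/k)^k\leq s^{rk}$. The claim follows since $s\geq2$.
\end{proof}

\begin{lemma}\label{lem:multi}
The algorithm makes at most $6g+1$ passes and runs in polynomial time. With high probability, it uses $\tO((z+k)(m/k)^{1/r})$ space and finds an $\alpha_k-6\epsilon$ approximation.
\end{lemma}
\begin{proof}
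The case $k\leq g$ is clear, so let $k>g$. The bound on passes follows from the bound on phases.

After step 1, every marginal is at most $\tau$. This remains true, since $\tau$ decreases only after a completed step (c). Each sampled set thus has at most $z/k$ uncovered elements, and $q=O(ks\log m)$, so the sample fits in the stated space. The weights are not stored. For each covered element we record which pick covered it, and for each phase we record $\tau$ and which picks belong to steps (b) and (c). From these $\tO(z+k)$ bits we can compute all past marginals of an arriving set, and hence its weight. Step (a) is then carried out by $q$ weighted reservoir samplers.

Let $a_i$ be the marginal of the $i$th pick, and let $c_i=\opt-(a_1+\cdots+a_i)$. A pick in step 1 has $a_i\geq z/k\geq c_{i-1}/k$, so $c_i\leq(1-1/k)c_{i-1}$. Now consider a pick in phase $j$. Just before it, every set that is not a violator of the phase has marginal at most $a_i$. Every violator has marginal at most $\tau\leq a_i+\Delta$. The marginals of the sets in $\Opt$ sum to at least $c_{i-1}$. Thus $c_{i-1}\leq ka_i+\Delta v_j$, that is,
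\[
c_i\leq\Big(1-\frac1k\Big)c_{i-1}+\frac{\Delta v_j}{k}.
\]
Each phase makes at most $h$ picks, so Lemma~\ref{lem:violators} gives
\[
c_k\leq\Big(1-\frac1k\Big)^k\opt+\frac{h\Delta}{k}\sum_jv_j\leq(1-\alpha_k)\opt+\frac{rz}{g^2}\leq(1-\alpha_k+6\epsilon)\opt.\qedhere
\]
\end{proof}

Applying the reduction of Section~\ref{sec:remove} and rescaling $\epsilon$ yields the following.

\begin{theorem}\label{thm:multi}
For every $r\geq1$, there is a polynomial-time algorithm that uses $O(\sqrt{r/\epsilon})$ passes and $\tO(\epsilon^{-2}k(m/k)^{1/r})$ space and finds an $\alpha_k-\epsilon$ approximation of \MkSC{} with high probability.
\end{theorem}

The choice $r=\log m/\log\log m$ gives $\tO(\epsilon^{-2}k)$ space.

\subsection{$(1-1/e-\epsilon)$ approximation in two passes and $\tO(\epsilon^{-4}\sqrt{mk})$ space}

\paragraph{Approach.}
The first pass takes a uniform sample. From it we build a few tests, none of which flags a sampled set. Few sets in the stream are then flagged, and the second pass stores them all. Flagged sets of $\Opt$ can be used directly. We design the tests so that the other sets of $\Opt$ can be replaced by sampled sets, however these overlap the flagged ones.

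\paragraph{Technical Details.}
The case $k=1$ is trivial, so let $k\geq2$ and write $\alpha=\alpha_k\in[1/2,3/4]$. Define
\[
w(x)=\min\Big\{\alpha,\frac{1-\alpha}{x}\Big\},\qquad w(0)=\alpha.
\]
This function is non-increasing, with Lipschitz constant $\alpha^2/(1-\alpha)\leq3$.

\begin{lemma}\label{lem:ineq}
Let $b\in[k-1]$, $0\leq x\leq b$ and $\psi=(1-x/b)^b$. Then
\[
\text{\rm(i) }\ \alpha+xw(x)\leq1,\qquad
\text{\rm(ii) }\ xw(x)\leq1-\psi,\qquad
\text{\rm(iii) }\ \alpha+(x-1)w(x)\leq1-\psi.
\]
\end{lemma}
\begin{proof}
Part (i) is immediate. The sequence $(1-1/b)^b$ is increasing in $b$, and $1-\psi$ is concave and increasing in $x$. Hence $1-\psi\geq\alpha\min\{x,1\}$. This gives (ii), because $xw(x)=\min\{\alpha x,1-\alpha\}$. It also gives (iii) when $w(x)=\alpha$, since then $x\leq1$ and the left side is $\alpha x$. Otherwise, (iii) says that $x\psi\leq1-\alpha$. The maximum of $x\psi$ is attained at $x=b/(b+1)$ and equals $(1-\frac1{b+1})^{b+1}\leq(1-\frac1k)^k$.
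\end{proof}

Let $M=\lceil1/\epsilon\rceil$ and $J=\{\min\{k-1,\,j\lceil\epsilon k\rceil\}:j\in[M]\}$. For a multiset $\A$ of sets, let $i_\A(u)$ be the number of its members that contain the element $u$, and let
\[
\Phi(\A)=\sum_u\sum_{j=1}^{i_\A(u)}w(j/M).
\]
The algorithm stores subsets of input sets, which we call \emph{pieces}, together with their IDs.

\begin{enumerate}
\item Sample $q=\lceil M\sqrt{mk}\,\rceil$ IDs independently and uniformly. Set $C\leftarrow\emptyset$.
\item First pass: call an arriving set $S$ \emph{heavy} if $|S\setminus C|>z/(\epsilon k)$. If $S$ is heavy, store $S\setminus C$ as a heavy piece and set $C\leftarrow C\cup S$. If $S$ is sampled, store $S\setminus C$.
\item From now on $C$ is fixed. Replace every set $S$, including the sampled ones, by its \emph{residual} $S\setminus C$. The heavy pieces are kept as they are. Build the following tests.
\begin{enumerate}
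\item Run $k$ greedy steps on the sample. Flag $S$ if, at some step, its marginal is strictly larger than that of the set chosen.
\item For each $b\in J$, find a multiset $\A_b$ of $bM$ sampled sets that maximizes $\Phi$, with repetitions allowed. Let $x_b(u)=i_{\A_b}(u)/M$. Flag $S$ if
\begin{equation}\label{eq:test}
\sum_{u\in S}w\big(x_b(u)+1/M\big)>\frac1b\sum_ux_b(u)\,w(x_b(u)).
\end{equation}
\end{enumerate}
\item Second pass: store the residual of every flagged set.
\item Post-processing: find at most $k$ stored pieces with the largest union, and output their IDs.
\end{enumerate}
The maximizations in steps 3(b) and 5 are done by exhaustive search.

\begin{lemma}\label{lem:two}
The algorithm finds an $\alpha-5\epsilon$ approximation. With high probability, it stores $\tO(\epsilon^{-1}\sqrt{mk})$ pieces and uses $\tO(\epsilon^{-2}(z+k)\sqrt{m/k})$ space.
\end{lemma}
\begin{proof}
There are fewer than $\epsilon k$ heavy sets, since $\lceil\epsilon k\rceil\leq k$ of them would cover more than $z\geq\opt$ elements. The heavy pieces partition $C$, and $|C|\leq z$. Every other piece has at most $z/(\epsilon k)$ elements.

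No test flags a sampled set. This is clear for the greedy test. For the others, the right side of \eqref{eq:test} is the average decrease in $\Phi$ caused by removing one member of $\A_b$. Remove a member for which the decrease is at most the average, and insert $S$. As $w$ is non-increasing, the insertion raises $\Phi$ by at least the left side of \eqref{eq:test}. So a flagged sampled set would contradict the choice of $\A_b$.

The residuals do not depend on the sample. Each test is specified by its kind and at most $kM$ IDs, so there are at most $m^{kM+2}$ possible tests. By Lemma~\ref{lem:sample}, with high probability each of our at most $M+1$ tests flags $O(\sqrt{mk}\log m)$ sets. The tests themselves take $\tO(kM^2)$ space. This proves the space bounds.

Let $f\geq\opt-|C|$ be the size of the union of the residuals of $\Opt$. We claim that some collection of at most $(1+\epsilon)k$ stored residuals covers at least $(\alpha-3\epsilon)f$ elements. Split $\Opt$ into the unflagged sets $\Opt_1$ and the flagged sets $\Opt_2$. If $\Opt_1$ is empty, all of $\Opt$ is stored. If $\Opt_2$ is empty, every choice in step 3(a) is at least as good as every set of $\Opt$, and the usual greedy analysis shows that these choices cover at least $\alpha f$ elements.

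In the remaining case there is $b\in J$ with $|\Opt_1|\leq b\leq|\Opt_1|+\epsilon k$. Write $x=x_b$. Let $U_2$ be the union of $\Opt_2$, and let $U_1$ be the set of elements covered by $\Opt_1$ but not by $\Opt_2$. Then $|U_1|+|U_2|=f$. Inequality \eqref{eq:test} fails for every set of $\Opt_1$. Summing over these sets and using the Lipschitz bound gives
\begin{equation}\label{eq:unflagged}
\sum_{u\in U_1}w(x(u))\leq\sum_ux(u)w(x(u))+3\epsilon f.
\end{equation}
Take $\Opt_2$ together with $b$ independent uniformly random members of $\A_b$. An element of $U_2$ is always covered. Any other element $u$ is covered with probability $1-(1-x(u)/b)^b$. Apply Lemma~\ref{lem:ineq}, using (i) on $U_2$, (iii) on $U_1$ and (ii) elsewhere. For every $u$ we get
\[
\Pr[u\text{ is covered}]\geq\alpha\,\one[u\in U_1\cup U_2]+x(u)w(x(u))-w(x(u))\,\one[u\in U_1].
\]
By \eqref{eq:unflagged}, the expected coverage is at least $(\alpha-3\epsilon)f$. This proves the claim.

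Adding the heavy pieces gives at most $(1+2\epsilon)k$ pieces that cover at least $(\alpha-3\epsilon)\opt$ elements. If there are more than $k$ of them, a random choice of $k$ retains each covered element with probability at least $1/(1+2\epsilon)$. Hence step 5 finds pieces that cover at least $(\alpha-5\epsilon)\opt$ elements, and the corresponding input sets cover at least as many.
\end{proof}

Together with Section~\ref{sec:remove}, this gives our second algorithmic result.

\begin{theorem}\label{thm:two}
There is a two-pass, $\tO(\epsilon^{-4}\sqrt{mk})$-space algorithm that finds an $\alpha_k-\epsilon$ approximation of \MkSC{} with high probability.
\end{theorem}

For fixed $k\geq2$, the constant $\alpha_k$ cannot be increased, by the $\Omega(m/k^2)$ bound of \cite{MV}.

\subsection{Removing the Assumption on $z$}\label{sec:remove}

We use the subsampling framework of \cite[Section 2.3]{MV}, which rests on the following lemma.

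\begin{lemma}[McGregor and Vu \cite{MV}]
Suppose $\opt/2\leq v\leq\opt$. Let $\lambda$ be a sufficiently large constant multiple of $\epsilon^{-2}k\log m$, and let $\pi=\min\{1,\lambda/v\}$. Keep each element with probability $\pi$, using an $O(\lambda)$-wise independent hash function stored in $\tO(\lambda)$ bits. With high probability, every collection of at most $k$ sets whose union has size $D$ covers $\pi D\pm\epsilon\pi v$ kept elements.
\end{lemma}

The optimum $\opt'$ on the kept elements lies between $\pi v/2$ and $3\pi v$. So $z=3\pi v\leq3\lambda$ satisfies $\opt'\leq z\leq6\opt'$. Returning from the kept elements to the original instance lowers an approximation ratio by at most $2\epsilon$.

We run our algorithm in parallel for $v=1,2,4,\ldots$ up to $n$, and abandon any run that exceeds its space bound. With each stored or picked set we also keep a distinct-elements sketch of the original set, of size $\tO(\epsilon^{-2})$. As in \cite{MV}, merging these sketches estimates the coverage of each of the $O(\log n)$ outputs within a factor $1+\epsilon$, and we return the output with the largest estimate. The total additional loss is $O(\epsilon)$. Substituting $z=\tO(\epsilon^{-2}k)$ in Lemmas~\ref{lem:multi} and~\ref{lem:two} gives the space bounds of Theorems~\ref{thm:multi} and~\ref{thm:two}, and the sketches fit within these bounds.

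\section{Lower Bounds}

In this section we prove the lower bounds in Theorem~\ref{thm:main}. The hard streams have the same order in every pass.

\paragraph{Approach.}
Arrange $N$ groups of players along a path. Groups $j-1$ and $j$ share a \emph{cell} of the universe, which is split between them at random. The elements that a group receives form its true region, and this region is hidden among $B$ candidates. Knowing how the cell shared with group $j-1$ is split identifies the true region of group $j$. That region in turn reveals how the next cell is split. The groups appear in decreasing order, so this information advances by one group per pass. After $p$ passes, a solution must rely on true regions at one end of the path and on false ones at the other. It then covers the universe unevenly and falls short of $1-1/e$.

We nest this gadget $R$ times. The delays of the levels add up, so $N=\Theta(p/R)$ suffices, and the loss is of order $1/(RN^2)=\Theta(R/p^2)$. A final level hides a random partition of each region, as in the lower bound of \cite{MV}.

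\subsection{The Hard Distribution}\label{sec:dist}

The parameters are integers $p\geq R\geq1$, $K\geq1$, $B\geq2$ and $n_0\geq1$. Put
\[
N=\lceil2p/R\rceil+1,\qquad k_0=N^RK,\qquad\beta=\frac1{128eRN^2}.
\]
Then $3\leq N\leq4p/R$, and so $\beta\geq R/(6000p^2)$.

\paragraph{Elements.}
For each level $\ell\in[R]$, every element $u\in[n_0]$ receives a \emph{color} $c_\ell(u)\in\{0,\ldots,N-1\}$ and a bit $y_\ell(u)\in\{0,1\}$. Its \emph{cell} at this level is $h_\ell(u)=c_\ell(u)+y_\ell(u)$. It also receives a last color $c_{R+1}(u)\in[K]$. All colors and bits are uniform and independent, and $Z$ denotes the collection of all of them.

\paragraph{Players and labels.}
There are $k_0$ players, indexed by $t\in\{0,\ldots,N-1\}^R\times[K]$ and listed in \emph{decreasing} lexicographic order. For $0\leq\ell\leq R+1$, define the \emph{region}
\[
H_{t,\ell}=\{u: c_i(u)=t_i\text{ for all }i\leq\ell\}.
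\]
The \emph{label} $\Lambda_{t,\ell}$ consists of this region and, if $\ell<R$, the values of $h_{\ell+1}$ on it.

The labels $\Lambda_{t,0},\ldots,\Lambda_{t,R+1}$ form a Markov chain with the following \emph{transition rule}. To pass from level $\ell-1$ to level $\ell\leq R$, keep each element of the region independently with probability $\Pr[c_\ell=t_\ell\mid h_\ell]$, evaluated at the cell recorded in the label. If $\ell<R$, give each kept element an independent new cell, distributed as $h_{\ell+1}$. To pass to level $R+1$, keep each element independently with probability $1/K$.

\paragraph{Trees.}
For $i\in[p]$, let
\[
d_t(i)=\max\{\ell\in\{0,\ldots,R\}:t_1+\cdots+t_\ell<i\},
\]
and let $d_t(0)=0$. Informally, $d_t(i)$ is the number of levels that player $t$ can resolve in pass $i$. Call $t$ \emph{fast} if $t_1+\cdots+t_R<p$. Call level $\ell$ \emph{branching} for $t$ if $\ell=d_t(i)+1$ for some $i\in[p]$. These definitions imply the following.
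\begin{itemize}
\item Each player has at most $\min\{p,R+1\}$ branching levels.
\item If a level $\ell\leq R$ is branching for $t$, then $t_\ell\geq1$.
\item Level $R+1$ is branching for $t$ if and only if $t$ is fast.
\end{itemize}
Player $t$ has a rooted tree of depth $R+1$. A node at depth $\ell-1$ has $B$ children if $\ell$ is branching for $t$, and one child otherwise. Each tree has a \emph{special path} from the root to a \emph{special leaf}, given by independent uniform child indices.

To \emph{plant} the tree to depth $d$, give the labels $\Lambda_{t,0},\ldots,\Lambda_{t,d}$ to the first $d+1$ nodes of the special path. Label every other node by applying the transition rule to the label of its parent, with fresh randomness. The input $X_t$ of player $t$ is the labeled tree, with the special path unmarked. Let $\mu$ be the distribution in which every tree is planted to depth $R+1$. Under $\mu$, the regions of the $k_0$ special leaves partition $[n_0]$. Once the special paths are fixed, the whole construction is independent across elements.

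\subsection{Solutions That Avoid the Special Leaves}

Call a node at depth $R$ a \emph{decoy} if it has a child that is not a special leaf.

\begin{lemma}\label{lem:decoy}
Fix the special paths, an element $u$, and a multiset of $D$ decoys. Let $\nu(u)$ be the number of these decoys whose region contains $u$. Under $\mu$, for every $\kappa>0$,
\[
\E\big[1-e^{-\nu(u)/\kappa}\big]\leq1-\frac2e-\beta+\frac{D}{e\kappa N^R}.
\]
\end{lemma}
\begin{proof}
We omit $u$ from the notation. The plan is to find a score $\Psi$ that has positive mean overall and non-positive mean on the region of every decoy. Let $\eta_\ell=(1-h_\ell/N)(1-2y_\ell)\in[-1,1]$. Averaging over $y_\ell$ gives
\begin{equation}\label{eq:true}
\E[\eta_\ell\mid c_\ell]=\frac1{2N}.
\end{equation}
If $1\leq h_\ell\leq N-1$, then $y_\ell$ is uniform given $h_\ell$. If $h_\ell=N$, then $\eta_\ell=0$. Hence
\begin{equation}\label{eq:false}
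\E[\eta_\ell\mid h_\ell]=0\quad\text{whenever }h_\ell\geq1.
\end{equation}
Define
\[
\Psi=\sum_{\ell=1}^R\Big(\eta_\ell-\frac1{2N}\Big)+\frac1{2N}\,\one[c_1+\cdots+c_R\geq p].
\]
The distribution of $c_1+\cdots+c_R$ is symmetric about $R(N-1)/2\geq p$, so the indicator has mean at least $1/2$. Given the colors, the $R$ summands are independent, with mean zero and variance at most 1. Therefore
\[
\E[\Psi]\geq\frac1{4N},\qquad\E[\Psi^2]\leq2R,\qquad|\Psi|\leq2R.
\]

Let $G$ be the region of a decoy of player $t$. Then $\Pr[u\in G]=N^{-R}$. We claim that $\E[\Psi\mid u\in G]\leq0$.

Suppose first that the decoy lies on the special path. Then level $R+1$ is branching, so $t$ is fast, and $G=H_{t,R}$. The indicator in $\Psi$ vanishes on $G$, and the claim follows from \eqref{eq:true}.

Otherwise, the path to the decoy leaves the special path at a branching level $\ell\leq R$, and
\[
\Pr[u\in G\mid Z]=\one[c_i=t_i\text{ for all }i<\ell]\cdot\Pr[c_\ell=t_\ell\mid h_\ell]\cdot N^{-(R-\ell)}.
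\]
This depends only on $c_1,\ldots,c_{\ell-1}$ and $h_\ell$, and it vanishes unless $h_\ell\geq t_\ell\geq1$. Conditioned on $u\in G$, the $\ell$th summand of $\Psi$ has mean $-1/(2N)$ by \eqref{eq:false}. The other summands have mean zero by \eqref{eq:true}. The indicator term is at most $1/(2N)$, so the claim holds.

Now let $\theta=1/(16RN)$ and $w=(1+\theta\Psi)/e>0$. The claim gives $\E[w\nu]\leq D/(eN^R)$. The tangent to $1-e^{-x}$ at $x=-\ln w$ gives
\[
1-e^{-\nu/\kappa}\leq1-w+w\ln w+w\nu/\kappa.
\]
Finally, $\ln(1+\theta\Psi)\leq\theta\Psi$ implies
\[
\E[1-w+w\ln w]\leq1-\frac2e+\frac{\theta^2\E[\Psi^2]-\theta\E[\Psi]}{e}\leq1-\frac2e+\frac1e\Big(2R\theta^2-\frac\theta{4N}\Big)=1-\frac2e-\beta.\qedhere
\]
\end{proof}

We will combine the lemma with the following estimate, valid for integers $\nu\geq0$ and $\kappa\geq1$:
\begin{equation}\label{eq:poisson}
1-(1-1/\kappa)^\nu\leq1-e^{-\nu/\kappa}+\frac1{2\kappa}.
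\end{equation}
It holds because $0\leq e^{-1/\kappa}-(1-1/\kappa)\leq1/(2\kappa^2)$ and $\nu e^{-(\nu-1)/\kappa}\leq\kappa$.

\subsection{The Special Leaves Are Hard to Find}

We consider blackboard protocols with $p$ rounds. In each round, the players write one message each, in their listed order. A message may depend on the writer's input, her private random string, a public random string, and the board. At the end, the protocol names a set $T$ of leaves as a function of the final board $\Pi$ and the public string. Let $W$ consist of $Z$, all the special paths, and the public string.

A \emph{step} is a pair $\sigma=(i,t)$, in which player $t$ writes in round $i$. For each step we define two distributions.
\begin{itemize}
\item In $\mu_\sigma$, each player $t'$ up to and including $t$ is planted to depth $d_{t'}(i)$. Each later player $t'$ is planted to depth $d_{t'}(i-1)$.
\item The distribution $\mu^+_\sigma$ is the same, except that player $t$ is planted to depth $R+1$.
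\end{itemize}
The law of $W$ is the same in all of these distributions. Let $I_\sigma$ be the mutual information $I(X_t;\Pi\mid W)$ under $\mu_\sigma$, measured in nats.

\begin{lemma}\label{lem:step}
The total variation distance between the laws of $(W,\Pi)$ under $\mu_\sigma$ and $\mu^+_\sigma$ is at most $\sqrt{I_\sigma/(2B)}$.
\end{lemma}
\begin{proof}
Let $\sigma=(i,t)$ and $d=d_t(i)$. Let $Y$ consist of the public string, all labels planted in $\mu_\sigma$, and the portions of the special paths that carry them. Let $A$ be the rest of the special path of $t$, and let $\Lambda=(\Lambda_{t,d+1},\ldots,\Lambda_{t,R+1})$.

We first show that, given $Y$, the sequence $\Lambda$ still follows the transition rule started from $\Lambda_{t,d}$. By independence across elements, it suffices to consider one element $u$, and we may assume $u\in H_{t,d}$. If $d=R$, the statement holds because no planted label depends on $c_{R+1}(u)$. So let $d<R$ and $j=t_{d+1}$. If $h_{d+1}(u)\notin\{j,j+1\}$, then $u\notin H_{t,d+1}$, as the rule prescribes.

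Otherwise $c_{d+1}(u)\geq j-1$. Any player $t'$ with $u\in H_{t',d+1}$ therefore agrees with $t$ in the first $d$ coordinates and has $t'_{d+1}\geq j-1$. No such player is planted beyond depth $d$. To see this, recall that $t_1+\cdots+t_{d+1}\geq i$.
\begin{itemize}
\item If $t'_{d+1}\geq j$, then $d_{t'}(i-1)\leq d_{t'}(i)\leq d$.
\item If $t'_{d+1}=j-1$, then $t'$ comes after $t$, and $d_{t'}(i-1)\leq d$.
\end{itemize}
So $u$ is absent from all planted labels of depth greater than $d$, whatever its remaining colors and bits are. The planted labels of depth at most $d$ depend only on $c_1,\ldots,c_d$ and $h_1,\ldots,h_{d+1}$. Hence, given $Y$, the colors and bits of $u$ from level $d+1$ on have their original law conditioned on $h_{d+1}(u)$. This proves the statement.

Under $\mu_\sigma$, let $V$ be the sequence of labels that $X_t$ carries along $A$. By the statement just proved, the law of $(Y,A,\Lambda,\Pi)$ under $\mu^+_\sigma$ equals the law of $(Y,A,V,\Pi)$ under $\mu_\sigma$. Under $\mu_\sigma$ and given $(Y,A)$, the sequence $\Lambda$ has the same law as $V$ but is independent of $\Pi$. So the Kullback--Leibler divergence of the $\mu^+_\sigma$-law of $(Y,A,\Lambda,\Pi)$ from its $\mu_\sigma$-law is $I(V;\Pi\mid Y,A)$, computed under $\mu_\sigma$. Including the rest of $W$ does not change this divergence, because in both distributions $\Pi$ is independent of $W$ given $(Y,A,\Lambda)$.

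Level $d+1$ is branching for $t$. Let $U_1,\ldots,U_B$ be the labeled subtrees rooted at the children of the special node at depth $d$. Under $\mu_\sigma$, these subtrees are independent given $Y$. Moreover, $A$ is independent of $(Y,X_t,\Pi)$, and $V$ is determined by $A$ and the subtree that $A$ enters. Thus
\[
I(V;\Pi\mid Y,A)\leq\frac1B\sum_{b=1}^BI(U_b;\Pi\mid Y)\leq\frac{I(X_t;\Pi\mid Y)}B=\frac{I_\sigma}B.
\]
The last equality holds because $(X_t,\Pi)$ is independent of $W$ given $Y$. Pinsker's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:hide}
For every protocol and every $Q$,
\[
\Pr_\mu\big[\,|T|\leq Q\text{ and $T$ contains a special leaf}\,\big]\leq\frac{2Q}B+6k_0\sum_\sigma\sqrt{\frac{I_\sigma}{2B}}.
\]
\end{lemma}
\begin{proof}
Fix a value of $W$ and the contents of the board after some step. Let $q_t^d$ be the probability that player $t$, planted to depth $d$, writes each of her messages on this board when shown the preceding messages. Given $W$, the players' inputs and private strings are independent. So, for any choice of planting depths, the conditional probability of the board is the product of the corresponding factors $q_t^d$. The factor of a player equals 1 before she first writes, and it changes only when she writes.

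Call the step $\sigma=(i,t)$ \emph{bad} if, just after it,
\[
q_t^{R+1}>\Big(1+\frac1{2k_0}\Big)q_t^{d_t(i)}.
\]
This event depends only on $W$ and the board after $\sigma$. Its probability under $\mu^+_\sigma$ is at least $1+1/(2k_0)$ times its probability under $\mu_\sigma$. By Lemma~\ref{lem:step}, its probability under $\mu^+_\sigma$ is therefore at most $(2k_0+1)\sqrt{I_\sigma/(2B)}$.

Suppose no step before $\sigma$ is bad. Then each player other than $t$ has a factor under $\mu$ that is at most $1+1/(2k_0)$ times her factor under $\mu^+_\sigma$. Indeed, either she has not yet written, or this is the statement that her latest step was not bad. Since $(1+1/(2k_0))^{k_0}\leq2$,
\[
\Pr_\mu[\sigma\text{ is the first bad step}]\leq2\Pr_{\mu^+_\sigma}[\sigma\text{ is bad}]\leq6k_0\sqrt{\frac{I_\sigma}{2B}}.
\]

Let $\omega$ be the last step. By the same reasoning, a value of $(W,\Pi)$ with no bad step is at most twice as likely under $\mu$ as under $\mu_\omega$. Under $\mu_\omega$, the child index taken by the special path of $t$ at level $d_t(p)+1$ is uniform in $[B]$ and independent of $T$. So each leaf in $T$ is special with probability at most $1/B$, and the event in the lemma has probability at most $Q/B$ under $\mu_\omega$. Adding the bounds proves the lemma.
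\end{proof}

\subsection{Space Lower Bounds}

Our first bound holds regardless of running time. To obtain the right dependence on $k$, we use many independent copies of the construction.

\begin{theorem}\label{thm:lower}
Let $p$ and $r$ be integers with $p\geq r\geq2$ or $p=r=1$. There is $\Gamma=(2p)^{O(r)}$ such that the following holds whenever $k\geq\Gamma$, $m\geq\Gamma^rk$ and $n\geq\Gamma k\log m$. Any $p$-pass algorithm that finds a $1-1/e-10^{-5}r/p^2$ approximation of \MkSC{} with probability at least $2/3$ uses at least $k(m/k)^{1/r}/\Gamma$ bits of space.
\end{theorem}
\begin{proof}
Use the construction with
\[
R=\max\{1,r-1\},\qquad K=\lceil2/\beta\rceil,\qquad B=\lfloor(m/k)^{1/r}\rfloor,\qquad n_0=\lceil40\beta^{-2}k_0\ln m\rceil.
\]
Let $\Gamma$ be a sufficiently large constant power of $pk_0/\beta$. Then $\Gamma=(2p)^{O(r)}$.

\emph{One copy.} Fix the special paths and a set $T$ of non-special leaves. Under $\mu$, given the labels at depth $R$, each leaf of $T$ keeps each element of its parent's region independently with probability $1/K$. By Lemma~\ref{lem:decoy} and \eqref{eq:poisson} with $\kappa=K$, each element is covered by $T$ with probability at most $1-2/e-3\beta/4+|T|/(ek_0)$. These events are independent. By Hoeffding's inequality, the regions of $T$ cover at most
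\begin{equation}\label{eq:copy}
n_0\Big(1-\frac2e-\frac\beta2+\frac{|T|}{ek_0}\Big)
\end{equation}
elements, except with probability $e^{-n_0\beta^2/8}\leq m^{-5k_0}$. A copy has at most $k_0B^r\leq m$ leaves. So, with probability at least $1-1/m$, the bound \eqref{eq:copy} holds for all sets of at most $3k_0$ non-special leaves. It holds trivially for every set of more than $3k_0$ leaves, since it then exceeds $n_0$.

\emph{The stream.} Take $L=\lfloor k/k_0\rfloor$ independent copies on disjoint universes, and let $\xi=\beta/400$. Each copy independently chooses its \emph{type}. With probability $1-\xi$ it is drawn from $\mu$. Otherwise it is drawn from $\mu_\sigma$, where $\sigma$ is uniform among the $pk_0$ steps. Player $t$ holds her tree $X^a_t$ from every copy $a\in[L]$. The players, in order, put the regions of all their leaves into the stream. This gives at most $Lk_0B^r\leq m$ sets on $Ln_0\leq n$ elements, and we pad the stream with empty sets.

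Suppose the algorithm uses $s<k(m/k)^{1/r}/\Gamma\leq4k_0LB/\Gamma$ bits. Fix its random bits so that it succeeds with probability at least $2/3$ on this distribution. The players simulate it by writing its memory state at each step, so the board $\Pi$ has at most $pk_0s$ bits. Let $T_a$ be the part of the output that lies in copy $a$.

\emph{Information per copy.} Let $W^*$ consist of the types, colors, bits and special paths of all copies. For a fixed copy $a$, the simulation is a protocol on that copy. Its public string is the part of $W^*$ that concerns the other copies, and each player generates her other trees privately. Let $I_{a,\sigma}$ be the quantity $I_\sigma$ of this protocol. Copy $a$ has type $\mu_\sigma$ with probability $\xi/(pk_0)$, and all the trees are independent given $W^*$. Hence
\[
\frac{\xi}{pk_0}\sum_{a,\sigma}I_{a,\sigma}\leq\sum_{a,t}I(X^a_t;\Pi\mid W^*)\leq H(\Pi)\leq pk_0s.
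\]
So the average of $I_{a,\sigma}$ over all pairs $(a,\sigma)$ is at most $pk_0s/(\xi L)$.

\emph{Conclusion.} Call copy $a$ \emph{exceptional} if its type is not $\mu$, or if $T_a$ covers more elements than \eqref{eq:copy} allows. Apply Lemma~\ref{lem:hide} with $Q=3k_0$ and use the concavity of the square root. The expected fraction of exceptional copies is at most
\[
\xi+\frac1m+\frac{6k_0}B+6pk_0^2\sqrt{\frac{pk_0s}{2\xi LB}}\leq\frac\beta{100},
\]
by the choice of $\Gamma$. With probability at least $9/10$, this fraction is at most $\beta/10$. In that case, the special leaves of the other copies show that $\opt\geq(1-\beta/10)Ln_0$. Also, $\sum_a|T_a|\leq k<(L+1)k_0$ and $L\geq10/\beta$. Summing \eqref{eq:copy} over all copies and adding $n_0$ for each exceptional one, the output covers at most
\[
Ln_0\Big(1-\frac1e-\frac\beta2+\frac1{eL}+\frac\beta{10}\Big)\leq Ln_0\Big(1-\frac1e-\frac{3\beta}{10}\Big)<\Big(1-\frac1e-\frac\beta5\Big)\opt
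\]
elements. Since $R\geq r/2$, we have $\beta/5\geq r/(60000p^2)$. So the algorithm fails with probability at least $9/10$, which is a contradiction.
\end{proof}

For $p\geq2$, the exponent in Theorem~\ref{thm:lower} is at most $1/2$ because a tree branches once to hide a region and again to hide a partition of that region. Against polynomial-time algorithms, an NP-hard instance can replace the second branching. We use Feige's theorem in the form stated in \cite[Section 2]{KPV}.

\begin{theorem}[Feige \cite{Feige}; see \cite{KPV}]\label{thm:feige}
For all fixed $c_0,\epsilon_0>0$, given a family $\F$ of subsets of $U$ and an integer $\kappa$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item YES: some $\kappa$ sets of $\F$ cover $U$.
\item NO: for every $\nu\leq c_0\kappa$, any $\nu$ sets of $\F$ cover at most a $1-(1-1/\kappa)^\nu+\epsilon_0$ fraction of $U$.
\end{itemize}
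\end{theorem}

\begin{theorem}\label{thm:poly}
Fix $p\geq1$ and $0<\gamma<1$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time $p$-pass algorithm with $m^{1-\gamma}\poly(k,\log n)$ space finds a $1-1/e-10^{-5}/p^2$ approximation of \MkSC{} with probability at least $2/3$.
\end{theorem}
\begin{proof}
Use the construction with $R=K=1$, so that $k_0=N=2p+1$. Take an instance $(\F,U,\kappa)$ from Theorem~\ref{thm:feige} with $c_0=N$ and $\epsilon_0=\beta/4$. We may assume $\kappa\geq2/\beta$, since otherwise exhaustive search takes polynomial time.

Let $B$ be a sufficiently large constant power of the size of this instance, and draw the trees from $\mu$. For each node at depth 1, with region $G$, its owner puts the sets $G\times F$ for all $F\in\F$ into the stream. Thus $m\leq NB|\F|$. Set $k=N\kappa$ and $n_0=\lceil40\beta^{-2}k\ln m\rceil$. The universe $[n_0]\times U$ has $n=n_0|U|$ elements. The stream can be sampled in polynomial time, up to negligible statistical error. We run the algorithm, and accept if its output covers at least $(1-1/e-10^{-5}/p^2)n$ elements.

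In the YES case, $\opt=n$, because the regions of the $N$ special nodes at depth 1 partition $[n_0]$. So we accept with probability at least $2/3$.

In the NO case, let $s$ be the space used and simulate the algorithm by a protocol as before. Then $I_\sigma\leq pNs$ for every $\sigma$. Let $T$ consist of the first child of each depth-1 node used by the output. If one of these nodes is not a decoy, then $T$ contains a special leaf. By Lemma~\ref{lem:hide}, this has probability at most
\[
\frac{2k}B+6pN^2\sqrt{\frac{pNs}{2B}}.
\]
Since $s\leq(NB|\F|)^{1-\gamma}\poly(k,\log n)$, this is below $1/10$ by the choice of $B$.

Now fix the special paths and at most $k$ sets that come from decoys. Let $\nu(u)\leq N\kappa$ be the number of these sets whose region $G$ contains $u$. By the NO condition and \eqref{eq:poisson}, they cover at most a $1-e^{-\nu(u)/\kappa}+\beta/2$ fraction of $\{u\}\times U$. The variables $1-e^{-\nu(u)/\kappa}$ are independent, and by Lemma~\ref{lem:decoy} each has mean at most $1-1/e-\beta$. By Hoeffding's inequality, their average exceeds $1-1/e-3\beta/4$ with probability at most $m^{-5k}$. So, with probability at least $1-1/m$, every such choice of sets covers at most $(1-1/e-\beta/4)n$ elements. Since $\beta/4>10^{-5}/p^2$, we accept with probability at most $1/10+1/m$. This places an NP-hard problem in BPP.
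\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from the two algorithms of \cite{MV}, from Theorem~\ref{thm:two}, and from Theorem~\ref{thm:multi} with $r=1/\delta$.

For the lower bounds, we apply Theorem~\ref{thm:lower} with $k=\lceil\Gamma\rceil$, $n=\lceil\Gamma k\log m\rceil$ and $m\to\infty$. The case $p=r=1$ rules out a single pass for every $\delta<1$. Next, suppose $\delta<1/2$ and that $p\geq2$ passes suffice. Let $r=\min\{p,\lceil1/\delta\rceil-1\}$. Then $r\geq2$ and $1/r>\delta$, so the algorithm uses less space than Theorem~\ref{thm:lower} requires. It follows that $\epsilon>10^{-5}r/p^2$. Since $r\geq\min\{p,1/(2\delta)\}$, we get $p=\Omega(\min\{1/\epsilon,1/\sqrt{\delta\epsilon}\})$.

Finally, let $1/2\leq\delta<1$ and consider a polynomial-time algorithm with $p$ passes. Theorem~\ref{thm:poly} with $\gamma=(1-\delta)/2$ gives $\epsilon>10^{-5}/p^2$, and hence $p=\Omega(1/\sqrt{\delta\epsilon})$.
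\end{proof}

\end{document}
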